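\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{The Classification Problem For Invariant Subspaces In The Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 47A15. Secondary: 03E15, 32A35, 46E22}

\keywords{Hardy submodule, commuting isometries, similarity, quasi-similarity,
Borel reducibility}

\begin{abstract}
The problem of classifying the invariant subspaces of $H^{2}(\mathbb{D}^{n})$,
$n\ge2$, is studied from the point of view of Borel reducibility.
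Unitary equivalence has a continuous complete invariant. Similarity
is shown to be a complete $K_{\sigma}$ equivalence relation, and
quasi-similarity to be strictly more complicated. Consequently,
neither of the last two relations can be classified by the orbits of a
Polish group. The lower bounds come from two explicit families of
subspaces, each subspace generated by one function without zeros.
\end{abstract}
\maketitle

\section{Introduction}

Beurling's theorem \cite{Beu} describes the invariant subspaces of
the shift on $H^{2}(\D)$, and it shows that the restrictions of the
shift to the nonzero ones are all unitarily equivalent. Nothing of the
kind is true in several variables. In 1969 Rudin \cite[Section 4.4]{Rud}
asked for a classification, in some sense, of the invariant subspaces
of $H^{2}(\D^{n})$ for $n\ge2$, and warned that the problem appeared to be
extremely hard.

Douglas and Paulsen \cite{DP} proposed to view these subspaces as
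modules, and the problem has since been pursued for three relations:
unitary equivalence, similarity, and quasi-similarity. The best known
results are rigidity theorems, which classify the submodules in
special classes, for instance closures of polynomial ideals with small
zero sets \cite{ACD,DY,DPSY,CG}. Surveys can be found in
\cite{Dou,Yang}. The general problem is regarded in these works as
intractable but, as far as we know, no theorem to this effect has been
proved. Borel reducibility is the standard framework for such theorems.
It has been applied in operator theory to multiplier algebras of
varieties \cite{HL} and to domains of selfadjoint operators \cite{AM};
the latter give rise to a complete $K_{\sigma}$ relation. In this paper
we determine the exact complexity of unitary equivalence and of
similarity for submodules of $H^{2}(\D^{n})$, and we prove that
quasi-similarity is more complicated than both.

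Section 2 collects the definitions and some known facts. In Section 3
we show that unitary equivalence has a complete invariant which
depends continuously on the submodule. This is an adaptation of the
normalized kernels of Cowen and Douglas \cite{CD} and of Curto and
Salinas \cite{CS}. In Section 4 we show that similarity is the
restriction of a $K_{\sigma}$ equivalence relation.

The lower bounds occupy Sections 5 and 6. In Section 5 we give one
necessary and one sufficient condition for the quasi-similarity of
singly generated submodules. In Section 6 we construct two families of
such submodules, indexed by sequences of real numbers, and classify them
up to similarity and up to quasi-similarity. The answer for similarity
resembles the classical one for weighted shifts \cite{Shi}, but it is now
obtained among submodules of a single space. The answer for
quasi-similarity involves convergence to zero, and it is derived from a
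stopped Riesz product.

The main result is Theorem \ref{thm:main} in Section 7. Similarity is a
complete $K_{\sigma}$ equivalence relation, and this complexity is
already attained among the submodules which are quasi-similar to
$H^{2}(\D^{n})$. Similarity reduces to quasi-similarity, but not
conversely. For these two relations the classification problem has a
negative answer: there is no Borel assignment of complete invariants
such as numbers, countable structures, measure classes, or unitary
equivalence classes of operators (Corollary \ref{cor:no}). Our results
concern classification only, and they do not give an explicit
description of the submodules. We also leave open whether
quasi-similarity is a Borel relation.

\section{Preliminaries about submodules and reductions}

Fix $n\ge2$ and write $H^{2}=H^{2}(\D^{n})$. Functions in $H^{2}$ are
identified with their boundary values on $\T^{n}$. Integrals over $\T$
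and $\T^{n}$ are taken with respect to normalized Haar measure, and
$P[\,\cdot\,]$ denotes the Poisson integral. We recall from
\cite[Chapter 3]{Rud} that, for nonzero $f\in H^{2}$, the function
$\log|f|$ is integrable on $\T^{n}$ and
\begin{equation}
\log|f(a)|\le P[\log|f|](a),\quad a\in\D^{n}.\label{eq:jensen}
\end{equation}

A \emph{submodule} is a nonzero closed subspace of $H^{2}$ invariant
under multiplication by $z_{1},\dots,z_{n}$. It is then invariant under
multiplication by $H^{\infty}(\D^{n})$. The submodule generated by $f$
is denoted $[f]$. An \emph{intertwiner} is a bounded operator
$X:\M\to\Nn$ between submodules which commutes with multiplication by
each $z_{j}$. Two submodules are \emph{unitarily equivalent} if there is
a unitary intertwiner between them, and \emph{similar} if there is an
invertible one. They are \emph{quasi-similar} if there are injective
intertwiners with dense range in both directions. The following fact is
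well known \cite{ACD,DY}.

\begin{lem}\label{lem:mult}
Every intertwiner $X:\M\to\Nn$ is multiplication by a function
$\theta\in L^{\infty}(\T^{n})$ such that $\|\theta\|_{\infty}=\|X\|$. In
particular, $f\cdot Xh=h\cdot Xf$ in $\D^{n}$ for all $f,h\in\M$.
\end{lem}
\begin{proof}
The coordinate multiplications on $\M$ are commuting isometries. Their
minimal unitary extension acts on a reducing subspace of
$L^{2}(\T^{n})$ which contains a function that is nonzero almost
everywhere, hence on all of $L^{2}(\T^{n})$. The same is true for $\Nn$.
An operator intertwining two families of commuting isometries extends,
with the same norm, to one intertwining their minimal unitary extensions
\cite[Section 2]{BDF}. The extension of $X$ is therefore a
multiplication operator. The last identity holds because its two sides
are functions in $H^{1}$ with the same boundary values.
\end{proof}

We identify a submodule with its orthogonal projection. With the strong
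operator topology, the set $\mathcal{S}$ of all submodules is a Polish
space. The map $f\mapsto[f]$ is Borel on $H^{2}\setminus\{0\}$. Indeed,
the projection onto $[f]$ is the strong limit of the projections onto
$\{pf:\deg p\le d\}$, and these depend continuously on $f$.

Given equivalence relations $E$ and $F$ on Polish spaces, we write
$E\le_{B}F$ if there is a Borel map $r$ such that $xEy$ is equivalent to
$r(x)Fr(y)$. The relations are \emph{bireducible} if $E\le_{B}F$ and
$F\le_{B}E$. We use two standard relations for comparison. The first is
defined on $\prod_{k\ge1}\{0,1,\dots,k\}$ by
\[
s\,E_{\ell^{\infty}}\,t\iff\sup_{k}|s_{k}-t_{k}|<\infty.
\]
The second, denoted $E_{3}$, is defined on the set of infinite matrices
$(\alpha_{ij})_{i,j\ge1}$ with entries in $\{0,1\}$. Two matrices are
$E_{3}$-equivalent if, in each row, they differ in only finitely many
places. We need two published results.

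\begin{thm}\label{thm:known}\
\begin{enumerate}
\item [{\rm(1)}]{\rm(Rosendal \cite{Ros})} If an equivalence relation
$E$ on a Polish space $Y$ is a $K_{\sigma}$ subset of $Y\times Y$, then
$E\le_{B}E_{\ell^{\infty}}$.
\item [{\rm(2)}]{\rm(Kechris and Louveau \cite{KL})} The relation $E_{1}$
of eventual equality on $(2^{\mathbb{N}})^{\mathbb{N}}$ is not Borel
reducible to the orbit relation of any Borel action of a Polish group on
a standard Borel space.
\end{enumerate}
\end{thm}

The relation $E_{\ell^{\infty}}$ is itself $K_{\sigma}$, and the
relations bireducible with it are called \emph{complete} $K_{\sigma}$.
Since $E_{1}$ is $K_{\sigma}$, statement (2) also holds with
$E_{\ell^{\infty}}$ in place of $E_{1}$. The next result is standard as
well (see \cite{HK} for the theory of $E_{3}$), and its proof is short.

\begin{lem}\label{lem:E3}
The relation $E_{3}$ is not Borel reducible to any $F_{\sigma}$
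equivalence relation on a Polish space.
\end{lem}
\begin{proof}
The matrices form a compact group $Y$ under addition modulo $2$. The
classes of $E_{3}$ are the cosets of the subgroup $G$ of matrices whose
rows have finite support. We give $G$ its Polish topology as a product
of countable discrete groups. Assume that $r$ reduces $E_{3}$ to
$F=\bigcup_{j}F_{j}$, where each $F_{j}$ is closed. The map $r$ is
continuous on a dense $G_{\delta}$ set $C\subset Y$. The set
\[
B=\{(x,g)\in Y\times G:x\in C,\ x+g\in C\}
\]
is a dense $G_{\delta}$ in $Y\times G$, and $(x,g)\mapsto(r(x),r(x+g))$
maps it continuously into $F$. By Baire's theorem, some set
$B\cap(U\times V)$ is mapped into a single $F_{j}$. Here $U\subset Y$ is
open and nonempty, and $V\ne\varnothing$ consists of the elements of $G$
with finitely many prescribed rows.

Choose $g\in Y\setminus G$ with those prescribed rows, and choose
$x\in U\cap C\cap(C+g)$. There are $g_{i}\in V$ tending to $g$ in $Y$,
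and points $x_{i}\in U\cap C\cap(C+g_{i})$ tending to $x$. Continuity on
$C$ yields $(r(x),r(x+g))\in F_{j}$. Thus $g\in G$, a contradiction.
\end{proof}

\section{A complete unitary invariant}

Let $k_{\M}$ be the reproducing kernel of a submodule $\M$. The function
$k_{\M}(a,a)$ is positive outside a closed set of volume zero. We set
\[
\beta_{\M}(a,b,c)=\frac{k_{\M}(a,b)\,k_{\M}(b,c)\,k_{\M}(c,a)}{k_{\M}(a,a)\,k_{\M}(b,b)\,k_{\M}(c,c)}
\]
when the denominator is not zero, and $\beta_{\M}=0$ otherwise. The
Schwarz inequality gives $|\beta_{\M}|\le1$. The following is a form of
the normalized kernel criterion of \cite{CD,CS} which does not require a
base point.

\begin{prop}\label{pro:unitary}
The map $\M\mapsto\beta_{\M}$ is continuous from $\mathcal{S}$ to
$L^{2}((\D^{n})^{3})$. Two submodules $\M$ and $\Nn$ are unitarily
equivalent if and only if $\beta_{\M}=\beta_{\Nn}$ almost everywhere.
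\end{prop}
\begin{proof}
Strong convergence of projections implies pointwise convergence of
kernels, so continuity follows by dominated convergence.

Let $X:\M\to\Nn$ be a unitary intertwiner, let $f\in\M$ be nonzero, and
set $g=Xf$. Applying Lemma \ref{lem:mult} to the elements of an
orthonormal basis of $\M$, we obtain
\[
f(a)k_{\Nn}(a,b)\overline{f(b)}=g(a)k_{\M}(a,b)\overline{g(b)}.
\]
Hence $\beta_{\M}=\beta_{\Nn}$ almost everywhere.

Conversely, assume that this equality holds. Choose a point $c$ and a
ball $U\subset\D^{n}$ around it such that $k_{\M}(\cdot,c)$ and
$k_{\Nn}(\cdot,c)$ have no zeros in $U$. The functions $\beta_{\M}$ and
$\beta_{\Nn}$ are continuous on $U^{3}$, so they are equal there. For
$a,b\in U$ we have
\[
\frac{\beta_{\M}(a,b,c)}{\beta_{\M}(a,c,c)\,\beta_{\M}(b,c,c)}=\frac{k_{\M}(a,b)\,k_{\M}(c,c)}{k_{\M}(a,c)\,k_{\M}(c,b)},
\]
and likewise for $\Nn$. It follows that
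$k_{\Nn}(a,b)=\gamma(a)k_{\M}(a,b)\overline{\gamma(b)}$ on $U\times U$ for
a function $\gamma$ without zeros. The assignment
\[
k_{\Nn}(\cdot,b)\mapsto\overline{\gamma(b)}\,k_{\M}(\cdot,b),\quad b\in U,
\]
preserves inner products, and the vectors on each side span a dense
subspace. It therefore extends to a unitary operator from $\Nn$ onto
$\M$. This operator intertwines the adjoints of the coordinate
multiplications, because the kernel functions at $b$ are joint
eigenvectors with eigenvalue $\bar{b}$. Its adjoint is the required
intertwiner.
\end{proof}

\section{An upper bound for similarity}

Let $\mathcal{P}$ be the set of nonzero positive contractions on $H^{2}$,
with the weak operator topology. It is obtained by removing a point from
a compact metrizable space, so it is Polish and $\sigma$-compact. The
inclusion $\mathcal{S}\subset\mathcal{P}$ is continuous. For
$A,B\in\mathcal{P}$ we write $A\approx B$ if there exist nonzero
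holomorphic functions $f,g$ on $\D^{n}$ such that
\begin{equation}
g\cdot\ran A^{1/2}=f\cdot\ran B^{1/2}.\label{eq:ranges}
\end{equation}
This is an equivalence relation, since the holomorphic functions on
$\D^{n}$ form an integral domain.

\begin{prop}\label{pro:upper}\
\begin{enumerate}
\item [{\rm(1)}]Two submodules are similar if and only if their
projections are related by $\approx$.
\item [{\rm(2)}]The relation $\approx$ is a $K_{\sigma}$ subset of
$\mathcal{P}\times\mathcal{P}$.
\end{enumerate}
\end{prop}
\begin{proof}
If $X:\M\to\Nn$ is an invertible intertwiner and $f\in\M$ is nonzero,
Lemma \ref{lem:mult} gives $(Xf)\M=f\Nn$. Conversely, if $g\M=f\Nn$, then
$h\mapsto gh/f$ is a linear bijection of $\M$ onto $\Nn$. It commutes
with the coordinate multiplications and has closed graph. This proves
(1).

To prove (2), we first show that $f$ and $g$ in (\ref{eq:ranges}) can be
taken in $H^{2}$. Choose a nonzero $f_{1}\in\ran A^{1/2}$, and write
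$gf_{1}=fg_{1}$ with $g_{1}\in\ran B^{1/2}$. If we multiply
(\ref{eq:ranges}) by $f_{1}$ and cancel $f$, we obtain the same equation
for the pair $(f_{1},g_{1})$.

Let $s_{b}$ be the Szeg\H{o} kernel at $b$. The space $g\cdot\ran A^{1/2}$,
with the norm carried over from the range norm, has reproducing kernel
\[
K_{A,g}(a,b)=g(a)\langle As_{b},s_{a}\rangle\overline{g(b)}.
\]
Two reproducing kernel spaces coincide as sets exactly when each kernel
is dominated by a multiple of the other \cite{Aro}. Thus
(\ref{eq:ranges}) holds if and only if, for some integer $C\ge1$,
\begin{equation}
CK_{A,g}-K_{B,f}\quad\text{and}\quad CK_{B,f}-K_{A,g}\quad\text{are positive semidefinite.}\label{eq:dom}
\end{equation}
The set $H^{2}\setminus\{0\}$ is the union of the countably many weakly
compact sets
\[
\{f:\|f\|\le j,\ |\widehat{f}(\alpha)|\ge1/j\},\quad j\ge1,\ \alpha\in\mathbb{Z}_{+}^{n}.
\]
Restrict each of $f,g$ to one of these sets, and restrict $A,B$ to
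compact subsets of $\mathcal{P}$. The values of the two kernels are then
continuous functions of $(A,B,f,g)$, so (\ref{eq:dom}) defines a compact
set of quadruples. The relation $\approx$ is a countable union of
projections of such sets.
\end{proof}

\section{Intertwiners of singly generated submodules}

An index $\alpha\in\mathbb{Z}^{n}$ is \emph{mixed} if it has both a
positive and a negative coordinate. Following \cite{Rud}, we say that a
real integrable function on $\T^{n}$ is \emph{RP} if its Fourier
coefficients vanish at all mixed indices. Equivalently, its Poisson
integral is the real part of a holomorphic function.

\begin{prop}\label{pro:necessary}
Let $f,f'\in H^{2}$ be nonzero, with $|f'|\ge1$ almost everywhere on
$\T^{n}$. Assume that $X:[f]\to[f']$ is an intertwiner with dense range.
There exists an integrable function $v\ge0$ such that
\[
v+\log|f'|-\log|f|
\]
is RP. If $X$ is invertible, then $v$ can be taken bounded.
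\end{prop}
\begin{proof}
We have $\|p\|\le\|pf'\|$ for polynomials $p$. Hence each element of
$[f']$ has the form $\varphi f'$, with $\varphi\in H^{2}$ and
$\|\varphi\|\le\|\varphi f'\|$. Write $Xf=\varphi f'$. Since $X$ has dense
range, there are polynomials $p_{j}$ such that $p_{j}\varphi f'\to f'$,
and therefore $p_{j}\varphi\to1$ in $H^{2}$. In particular, $\varphi$ has
no zeros in $\D^{n}$.

We recall why $\log|\varphi|$ is RP (compare \cite[Section 4.4]{Rud}).
Fix $a\in\D^{n}$ and set $d(g)=P[\log|g|](a)-\log|g(a)|$. This quantity
is nonnegative by (\ref{eq:jensen}), and it is additive on products.
By the concavity of the logarithm,
\[
0\le d(\varphi)\le d(p_{j}\varphi)\le\tfrac{1}{2}\log P[|p_{j}\varphi|^{2}](a)-\log|p_{j}(a)\varphi(a)|\to0.
\]
Thus $P[\log|\varphi|]$ is the real part of a holomorphic logarithm of
$\varphi$.

Let $\theta$ be the function provided by Lemma \ref{lem:mult}, and set
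$v=\log\|X\|-\log|\theta|\ge0$. The equation $\theta f=\varphi f'$ shows
that $v$ is integrable and that
\[
v+\log|f'|-\log|f|=\log\|X\|-\log|\varphi|.
\]
If $X$ is invertible, the same lemma applied to $X^{-1}$ shows that
$1/\theta$ is bounded, and hence so is $v$.
\end{proof}

\begin{prop}\label{pro:sufficient}
Let $f,f'\in H^{2}$ be nonzero, and set
$\Delta=\big|\log|f|-\log|f'|\big|$ on $\T^{n}$.
\begin{enumerate}
\item [{\rm(1)}]If $\Delta$ is bounded, then $[f]$ and $[f']$ are
similar.
\item [{\rm(2)}]Assume that $\Delta\le\sum_{m\ge1}u_{m}$, where the
$u_{m}$ are nonnegative RP trigonometric polynomials and
$\sum_{m}\int u_{m}<\infty$. Then $[f]$ and $[f']$ are quasi-similar.
\end{enumerate}
\end{prop}
\begin{proof}
In case (1), the map $pf\mapsto pf'$ extends to an invertible
intertwiner.

In case (2), let $G_{m}$ be the polynomial such that
$\operatorname{Re}G_{m}=u_{m}$ on $\T^{n}$ and $G_{m}(0)=\int u_{m}$. Its
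real part is nonnegative in $\D^{n}$, and its coefficients are bounded by
$2\int u_{m}$. Therefore the functions
\[
\varphi_{N}=\exp\Big(-\sum_{m>N}G_{m}\Big),\quad N\ge0,
\]
are holomorphic and bounded by $1$. Since $\varphi_{N}(0)\to1$, we have
$\varphi_{N}\to1$ in $H^{2}$, and hence boundedly in measure on $\T^{n}$.
The factorization
\[
\varphi_{0}=\varphi_{N}\exp(-G_{1}-\cdots-G_{N})
\]
shows that $|\varphi_{0}|\le\exp(-\sum_{m}u_{m})$ on $\T^{n}$, so that
$|\varphi_{0}f'|\le|f|$. Multiplication by $\varphi_{0}f'/f$ is thus an
injective intertwiner from $[f]$ to $[f']$. The closure of its range is
$[\varphi_{0}f']$. By the same factorization, this submodule contains
every $\varphi_{N}f'$, and therefore it contains $f'$. The hypothesis is
symmetric in $f$ and $f'$, so the proof is complete.
\end{proof}

\section{Inductive construction of two families of submodules}

The \emph{degree} of a trigonometric polynomial on $\T^{n}$ is the
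largest absolute value of a coordinate of an index in its spectrum. The
construction alternates between high powers of the two characters
\[
\xi=z_{1}z_{2}\cdots z_{n},\qquad\eta=z_{1}\bar{z}_{2}.
\]

\begin{lem}\label{lem:spectra}
Let $p$ be a real trigonometric polynomial on $\T^{n}$ of degree less
than $N$, and let $F$ be a real trigonometric polynomial on $\T$.
\begin{enumerate}
\item [{\rm(1)}]The function $p\cdot(F(\xi^{N})-\int F)$ is RP and has
integral zero.
\item [{\rm(2)}]The function $p\cdot(F(\eta^{N})-\int F)$ is orthogonal
to every RP function. In particular, it has integral zero.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha$ be in the spectrum of $p$, and let $j\ne0$ be an integer.
All the coordinates of $\alpha+jN(1,\dots,1)$ are nonzero and have the
sign of $j$, while $\alpha+jN(1,-1,0,\dots,0)$ is mixed.
\end{proof}

Fix $\lambda\in\{1,2\}$. We choose trigonometric polynomials $F_{k}$ on
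$\T$ such that
\begin{equation}
0\le F_{k}\le\lambda,\qquad\int F_{k}=1,\qquad\prod_{k\ge1}\Big(\lambda^{-1}\int F_{k}^{2}\Big)\ge\frac{1}{2}.\label{eq:F}
\end{equation}
For $\lambda=1$ we take $F_{k}=1$. For $\lambda=2$ we take Fej\'er means,
of rapidly increasing orders, of twice the indicator function of a
semicircle.

Set $g_{0}=e_{1}=1$. We define trigonometric polynomials
$g_{k},\psi_{k},\chi_{k},\rho_{k},\tau_{k},e_{k+1}$ on $\T^{n}$ for
$k\ge1$ by the following three steps. Each of the positive integers
$L_{k},N_{k}$ is chosen greater than three times the degree of every
trigonometric polynomial on $\T^{n}$ defined before it.
\begin{enumerate}
\item [(a)]Choose $L_{k}$, and set $g_{k}=g_{k-1}F_{k}(\xi^{L_{k}})$ and
$\psi_{k}=\lambda^{-k}g_{k}$.
\item [(b)]Choose $\varepsilon_{k}>0$ such that
\begin{equation}
\varepsilon_{k}\le2^{-k}\exp(-2k\lambda^{k}),\qquad k\lambda^{k}\varepsilon_{k}\|\tau_{j}\|_{\infty}\le2^{-k}\quad(j<k).\label{eq:eps}
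\end{equation}
Then choose trigonometric polynomials $Q_{k},K_{k}$ on $\T$ such that
\[
0\le Q_{k}\le1,\quad\int Q_{k}\le\varepsilon_{k},\quad K_{k}\ge0,\quad\int K_{k}=1,\quad\int Q_{k}K_{k}\ge\frac{3}{4}.
\]
A high power of $(1+\operatorname{Re}\zeta)/2$ serves as $Q_{k}$, and a
Fej\'er kernel of high order serves as $K_{k}$.
\item [(c)]Choose $N_{k}$, and set $\chi_{k}=Q_{k}(\eta^{N_{k}})$ and
\[
\rho_{k}=g_{k}e_{k}\chi_{k},\qquad\tau_{k}=\psi_{k}\cdot(K_{k}(\eta^{N_{k}})-1),\qquad e_{k+1}=e_{k}(1-\chi_{k}).
\]
\end{enumerate}
One can think of $g_{k}$ as the fortune of a gambler after $k$ fair
bets, and of $\chi_{k}$ as a rare instruction to stop playing. Lemma
\ref{lem:spectra}(1) and the definitions give
\begin{equation}
0\le\psi_{k}\le1,\quad\int\psi_{k}=\lambda^{-k},\quad\sum_{k}e_{k}\chi_{k}\le1,\quad\|\rho_{k}\|_{1}\le\lambda^{k}\varepsilon_{k}.\label{eq:basic}
\end{equation}
The third relation follows from $e_{k}\chi_{k}=e_{k}-e_{k+1}$.

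\begin{lem}\label{lem:properties}\
\begin{enumerate}
\item [{\rm(1)}]For each $N$ there is an RP trigonometric polynomial
$U_{N}$ such that $U_{N}\ge\rho_{1}+\cdots+\rho_{N}$ and $\int U_{N}=1$.
\item [{\rm(2)}]Each $\tau_{k}$ is orthogonal to every RP function, and
$\tau_{k}\ge-\psi_{k}$.
\item [{\rm(3)}]We have $\int\rho_{j}\tau_{k}=0$ for $j<k$, and
\[
\int\rho_{k}\tau_{k}\ge\frac{1}{8},\qquad\sum_{j>k}j\,\Big|\int\rho_{j}\tau_{k}\Big|\le2^{-k}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Set $U_{N}=\rho_{1}+\cdots+\rho_{N}+g_{N}e_{N+1}$. Then $U_{0}=1$ and
\[
U_{N}-U_{N-1}=e_{N}(g_{N}-g_{N-1})=e_{N}g_{N-1}\cdot(F_{N}(\xi^{L_{N}})-1).
\]
Thus (1) follows from Lemma \ref{lem:spectra}(1). Part (2) follows from
Lemma \ref{lem:spectra}(2) and the positivity of $K_{k}$.

The first assertion in (3) is Lemma \ref{lem:spectra}(2) applied to
$p=\rho_{j}\psi_{k}$. The last one follows from (\ref{eq:eps}) and
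(\ref{eq:basic}), since the term with index $j$ is at most $2^{-j}$. For
the remaining one, we apply Lemma \ref{lem:spectra} repeatedly, each time
to the factor of highest frequency, and obtain
\[
\int\rho_{k}\tau_{k}=\prod_{j\le k}\Big(\lambda^{-1}\int F_{j}^{2}\Big)\cdot\prod_{j<k}\Big(1-\int Q_{j}\Big)\cdot\int Q_{k}(K_{k}-1).
\]
The first product is at least $1/2$ by (\ref{eq:F}), since no factor
exceeds $1$. The other two terms are at least $1/2$ because
$\varepsilon_{j}\le2^{-j-1}$.
\end{proof}

Our parameter space is the compact set $\Omega=\prod_{k\ge1}[0,k]$. For
$x\in\Omega$ we set
\[
\rho^{x}=\sum_{k\ge1}x_{k}\rho_{k}.
\]
The series converges in $L^{1}$, because (\ref{eq:eps}) and
(\ref{eq:basic}) imply $\sum_{k}k\|\rho_{k}\|_{1}<\infty$. To realize
$\exp\rho^{x}$ as the modulus of a holomorphic function, we use Rudin's
device of subtracting a singular measure \cite[Sections 2.4 and 3.5]{Rud}.
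We need an explicit version of it in order to control the dependence on
$x$.

\begin{lem}\label{lem:realize}
There is a Borel map $x\mapsto f_{x}$ from $\Omega$ to $H^{2}$ such that
$f_{0}=1$, no $f_{x}$ has a zero in $\D^{n}$, and $|f_{x}|=\exp\rho^{x}$
almost everywhere on $\T^{n}$.
\end{lem}
\begin{proof}
We have $\rho^{x}\le\sum_{k}e_{k}\chi_{k}\,k\lambda^{k}$. Since
$\sum_{k}e_{k}\chi_{k}\le1$, convexity and (\ref{eq:eps}) give
\begin{equation}
\int\exp(2\rho^{x})\le1+\sum_{k}\varepsilon_{k}\exp(2k\lambda^{k})\le2.\label{eq:exp}
\end{equation}
Choose integers $J_{k}>\deg\rho_{k}$, and let $\nu_{k}$ be the normalized
Haar measure of the subgroup $\{\xi^{J_{k}}=1\}$. This measure is
singular, and its Fourier series is $\sum_{j\in\mathbb{Z}}\xi^{jJ_{k}}$. The
positive measure $\rho_{k}\nu_{k}$ has mass $\|\rho_{k}\|_{1}$. The real
measure $\rho_{k}-\rho_{k}\nu_{k}$ has Fourier series
$-\sum_{j\ne0}\rho_{k}\xi^{jJ_{k}}$. Its Poisson integral is therefore the
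real part of the power series
\[
h_{k}=-2\sum_{j\ge1}\rho_{k}\xi^{jJ_{k}},
\]
whose coefficients are bounded by $4\|\rho_{k}\|_{1}$. It follows that
$\sum_{k}x_{k}h_{k}$ converges uniformly for $x\in\Omega$ and for $z$ in a
compact subset of $\D^{n}$. We set $f_{x}=\exp\sum_{k}x_{k}h_{k}$. Then
\[
\log|f_{x}|=P[\rho^{x}-\sigma_{x}],\qquad\sigma_{x}=\sum_{k}x_{k}\rho_{k}\nu_{k},
\]
and $\sigma_{x}$ is a finite positive singular measure. Jensen's
inequality gives $|f_{x}|^{2}\le P[\exp(2\rho^{x})]$, so
$\|f_{x}\|^{2}\le2$ by (\ref{eq:exp}). The radial limits of the Poisson
integral of a measure equal the density of its absolutely continuous part
almost everywhere \cite[Section 2.3]{Rud}. Hence $|f_{x}|=\exp\rho^{x}$
almost everywhere on $\T^{n}$. Finally, $x\mapsto f_{x}$ is bounded in
$H^{2}$ and its values at points of $\D^{n}$ are continuous in $x$. It is
thus weakly continuous, and consequently Borel.
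\end{proof}

We denote by $\M_{\lambda}(x)$ the submodule $[f_{x}]$ obtained for the
given value of $\lambda$. The map $x\mapsto\M_{\lambda}(x)$ is Borel, and
$\M_{\lambda}(0)=H^{2}$.

\begin{thm}\label{thm:families}
Let $x,y\in\Omega$.
\begin{enumerate}
\item [{\rm(1)}]The submodules $\M_{\lambda}(x)$ and $\M_{\lambda}(y)$ are
similar if and only if $\sup_{k}\lambda^{k}|x_{k}-y_{k}|<\infty$.
\item [{\rm(2)}]The submodules $\M_{1}(x)$ and $\M_{1}(y)$ are
quasi-similar if and only if $\sup_{k}|x_{k}-y_{k}|<\infty$.
\item [{\rm(3)}]The submodules $\M_{2}(x)$ and $\M_{2}(y)$ are
quasi-similar if and only if $\lim_{k}(x_{k}-y_{k})=0$.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with necessity. Let $X:\M_{\lambda}(x)\to\M_{\lambda}(y)$ be an
intertwiner with dense range. Since $|f_{y}|\ge1$ on $\T^{n}$, Proposition
\ref{pro:necessary} provides an integrable function $v\ge0$ such that
$v+\rho^{y}-\rho^{x}$ is RP. By Lemma \ref{lem:properties}(2),
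\[
\int(\rho^{y}-\rho^{x})\tau_{k}=-\int v\tau_{k}\le\int v\psi_{k}.
\]
Since $|y_{j}-x_{j}|\le j$, Lemma \ref{lem:properties}(3) shows that the
left side is at least $(y_{k}-x_{k})\int\rho_{k}\tau_{k}-2^{-k}$. We
conclude that
\begin{equation}
y_{k}-x_{k}\le8\Big(\int v\psi_{k}+2^{-k}\Big),\quad k\ge1.\label{eq:key}
\end{equation}
We now use (\ref{eq:basic}) to estimate the integral in three ways. It is
always at most $\int v$. If $X$ is invertible, then $v$ is bounded and
the integral is at most $\|v\|_{\infty}\lambda^{-k}$. If $\lambda=2$, then
\[
\int v\psi_{k}\le\int_{\{v>R\}}v+2^{-k}R
\]
for every $R>0$, so the integral tends to zero. Interchanging $x$ and $y$
in (\ref{eq:key}), we obtain the necessity of all three conditions.

For sufficiency, set $d_{k}=|x_{k}-y_{k}|$. We have
\[
|\rho^{x}-\rho^{y}|\le\sum_{k}d_{k}\rho_{k}\le\sum_{k}\lambda^{k}d_{k}\,e_{k}\chi_{k}\le\sup_{k}\lambda^{k}d_{k}.
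\]
Proposition \ref{pro:sufficient}(1) now completes the proof of (1), and
hence of (2). Assume finally that $d_{k}\to0$. Choose
$k_{1}<k_{2}<\cdots$ such that $d_{k}\le2^{-m}$ for $k>k_{m}$. By Lemma
\ref{lem:properties}(1),
\[
|\rho^{x}-\rho^{y}|\le\sum_{k}d_{k}\rho_{k}\le\big(\max_{k}d_{k}\big)U_{k_{1}}+\sum_{m\ge1}2^{-m}U_{k_{m+1}}.
\]
The terms on the right are nonnegative RP trigonometric polynomials with
summable integrals. Thus (3) follows from Proposition
\ref{pro:sufficient}(2).
\end{proof}

\section{The complexity of the three relations}

We can now compare the three relations on the space $\mathcal{S}$ of
submodules of $H^{2}(\D^{n})$.

\begin{thm}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item [{\rm(1)}]Unitary equivalence is bireducible with equality of real
numbers.
\item [{\rm(2)}]Similarity is a complete $K_{\sigma}$ equivalence
relation; that is, it is bireducible with $E_{\ell^{\infty}}$. The
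reduction of $E_{\ell^{\infty}}$ can be chosen so that each of its values
is quasi-similar to $H^{2}(\D^{n})$ and is generated by one function
without zeros.
\item [{\rm(3)}]Similarity is Borel reducible to quasi-similarity.
\item [{\rm(4)}]Quasi-similarity is not Borel reducible to any
$F_{\sigma}$ equivalence relation on a Polish space. In particular, it is
not Borel reducible to similarity.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{pro:unitary} reduces unitary equivalence to equality on
a Polish space, and hence to equality on $\mathbb{R}$. In the other
direction, the submodules $\M_{2}(t,t,\dots)$, $t\in[0,1]$, are pairwise
inequivalent by Theorem \ref{thm:families}. This proves (1).

Proposition \ref{pro:upper} and Theorem \ref{thm:known}(1) show that
similarity is reducible to $E_{\ell^{\infty}}$. Conversely, associate to
$t\in\prod_{k}\{0,1,\dots,k\}$ the submodule
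$\M_{2}\big((2^{-k}t_{k})_{k\ge1}\big)$. By Theorem \ref{thm:families}(1),
this reduces $E_{\ell^{\infty}}$ to similarity. Since $2^{-k}t_{k}\to0$,
Theorem \ref{thm:families}(3) shows that these submodules are all
quasi-similar to $\M_{2}(0)=H^{2}$. This proves (2).

By Theorem \ref{thm:families}(2), the map $t\mapsto\M_{1}(t)$ reduces
$E_{\ell^{\infty}}$ to quasi-similarity. Together with (2), this gives
(3).

To prove (4), fix a bijection $\pi$ from the pairs of positive integers
onto the positive integers. For a matrix $\alpha$ with entries in
$\{0,1\}$, define $x(\alpha)\in\Omega$ by
\[
x(\alpha)_{\pi(i,j)}=\alpha_{ij}/i.
\]
The sequence $x(\alpha)-x(\alpha')$ tends to zero exactly when $\alpha$
and $\alpha'$ differ in finitely many places in each row. By Theorem
\ref{thm:families}(3), the map $\alpha\mapsto\M_{2}(x(\alpha))$ reduces
$E_{3}$ to quasi-similarity. The first assertion in (4) now follows from
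Lemma \ref{lem:E3}, and the second follows from the first and (2).
\end{proof}

\begin{cor}\label{cor:no}
Let $n\ge2$, and let a Polish group act in a Borel manner on a standard
Borel space $Y$. There is no Borel map $r:\mathcal{S}\to Y$ with the
property that $\M$ and $\Nn$ are similar if and only if $r(\M)$ and
$r(\Nn)$ lie in the same orbit. The same is true for quasi-similarity.
\end{cor}
\begin{proof}
The relation $E_{\ell^{\infty}}$ is reducible to both relations, so
Theorem \ref{thm:known} applies.
\end{proof}

The corollary covers invariants that are real numbers, countable
structures up to isomorphism, or measures up to mutual absolute
continuity. It also covers tuples of operators on a separable Hilbert
space up to unitary equivalence, and operator-valued analytic functions
up to unitary equivalence or coincidence.

\begin{rem}
Theorem \ref{thm:main} gives only lower bounds for quasi-similarity. This
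relation is analytic by its definition, and we do not know whether it is
Borel.
\end{rem}

\end{document}
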